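# The Performance vs. Feedback Tradeoff of the $K$-User MIMO Broadcast Channel with Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the $K$-user broadcast channel with $M$ transmit antennas, $N$ antennas per user and fast Rayleigh fading, the work determines the optimal tradeoff between sum degrees of freedom (DoF) and the rate at which the users feed back their channel outputs. The result holds for every $K,M,N$ and every feedback rate, and its converse covers all codes and all methods of compressing the outputs. The tradeoff is piecewise linear, with $K$ explicit corner points, each attained by stopping the Maddah-Ali–Tse scheme after one of its phases. In particular, the scheme that Maddah-Ali and Tse gave for more users than antennas, which does not meet their outer bound, is exactly optimal under output feedback. With unlimited feedback and many users, the sum DoF tend to $(M-N)/\ln(M/N)$. Output feedback can therefore be strictly weaker than delayed channel state information at the transmitter (CSIT): with two transmit antennas, three single-antenna users that report stale channel states outperform any number that report outputs.

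The work also introduces an outer-bounding method that does not pass through a degraded channel. It assigns to each binary digit of each signal the set of users that resolve it, and this imposes on an arbitrary code a hierarchy of symbols of increasing order. The method extends to the case where perfect current CSIT is available part of the time.

## I. Introduction

### A. Channel model

We consider a broadcast channel (BC) in which a transmitter with $M$ antennas serves $K\ge2$ users, each with $N$ antennas. At time $t=1,\dots,n$, user $k$ receives

$$y_{k,t}=G_{k,t}\,x_t+z_{k,t}. \tag{1}$$

The entries of the $N\times M$ matrices $G_{k,t}$ and of the noise vectors $z_{k,t}$ are $\mathcal{CN}(0,1)$, independent across antennas, users and time. The input satisfies $\frac1n\sum_t\mathbb E\|x_t\|^2\le P$. User $k$ wants a uniform message $W_k$ of rate $R_k$, and the messages are independent. The case $N=1$ is the MISO BC.

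### B. The cost of feedback

Feedback raises the DoF of this channel even when it arrives after the fading has changed [2]. It also consumes uplink bits at a rate comparable to the downlink gain, so one would like to know how many bits buy how many DoF. Chen and Elia [1] studied this tradeoff for two users. They measured feedback by the accuracy of the resulting channel estimates, and made no claim about the optimal number of bits. Here we count bits, and we allow any number of users and antennas.

### C. Feedback process

Maleki, Jafar and Shamai [3] distinguish three kinds of delayed feedback: delayed CSIT, output feedback, and the two combined. We treat output feedback. After slot $t$, user $k$ sends a message $V_{k,t}$ over a noiseless link, and

$$V_{k,t}=\psi_{k,t}(y_{k,1},\dots,y_{k,t}),\qquad x_t=\varphi_t\big(W,\{V_{k,t'}\}_{k,\,t'<t}\big),$$

where $W$ collects the messages and the maps $\psi_{k,t},\varphi_t$ are arbitrary. With $V_k=\{V_{k,t}\}_{t}$, a total feedback rate of $B$ bits per slot means that

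$$\sum_{k}H(V_k)\le nB. \tag{2}$$

This covers fixed-rate links with any division of $B$ among the users, as well as variable-length, opportunistic and block-compressed feedback. We write $B=\infty$ for unquantized feedback, $V_{k,t}=y_{k,t}$.

With $C_\Sigma(P,B)$ denoting the sum capacity, the tradeoff of interest is

$$d_\Sigma(F)=\lim_{P\to\infty}\frac{C_\Sigma(P,F\log P)}{\log P},\qquad 0\le F\le\infty .$$

### D. Notation, conventions and assumptions

Logarithms are binary, except for $\ln$. Dropping an index collects all its values, so $y_k$ is the output sequence of user $k$, and $G$ is the set of all channel matrices. We write $H$ for entropy and $h$ for differential entropy.

As in [1], [2], each user knows $G$ when it decodes. The feedback maps do not depend on $G$. If $M\le N$, a single user already attains the maximum of $M$ DoF, so we assume $M>N$.

### E. Prior work

With perfect current CSIT the sum DoF are $\min\{M,KN\}$ (cf. [4]), and with no feedback they are $N$ [5].

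For $N=1$ and delayed CSIT, Maddah-Ali and Tse [2] proved the outer bound $K/\sum_{k=1}^K\frac1{\min\{k,M\}}$ and achieved it for $M\ge K$. For $M<K$ they gave a recursive scheme [2, Theorem 4] that falls short of this bound. For $(M,K)=(2,3)$ the recursion gives $24/17$, and a separate construction reaches the bound $3/2$ [2, Theorem 5]. Multi-antenna users were treated for $K=2$ and partly for $K=3$ in [6], [7].

Imperfect current CSIT was combined with delayed CSIT in [8], [9] for two users, and in [10] for $M\ge K$. Limited delayed CSIT was studied for two users in [1], [11]. For more users, Chen, Yang and Elia [12] gave an inner bound with intermittent delayed CSIT, and Xu, Andrews and Jafar [13] computed the feedback overhead of the scheme in [2]. Coding schemes for general BCs with rate-limited feedback appear in [14].

The standard outer bound passes through a physically degraded BC, whose capacity is not increased by feedback [15]. It is therefore the same for output feedback as for delayed CSIT, and it does not depend on $F$. To our knowledge, no matching converse was known for output feedback with $N=1$ and $2\le M<K$, or for the whole range of feedback rates with $K\ge3$.

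Our achievable scheme is that of [2], stopped early, and our contribution is the converse. It draws on four known ideas:

- the aligned-images principle of Davoodi and Jafar [16], that two distant inputs rarely collide at a receiver whose channel is unknown;
- conditionally independent copies, as used by Zhang and Yeung [17];
- the view of signals as stacks of binary digits [18];
- Shearer's inequality [19].

### F. Structure of paper

Section II gives an inner bound (Proposition 1), an outer bound (Lemma 1), and the resulting tradeoff (Theorem 1) with its corollaries. Section III adds intermittent current CSIT. Section IV describes the scheme, and Section V concludes. The converse proofs are in the appendices, Sections VI–VIII.

The results answer the following questions about output feedback.

- How many feedback bits are needed for a given sum DoF? (Theorem 1)
- What is achievable when users outnumber antennas? (Corollaries 1.1 and 1.2)
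- Are outputs as useful as stale channel states? (Corollary 1.3)
- How does the price of an extra DoF grow? (Corollary 1.4)
- How does timely CSIT combine with delayed feedback? (Theorem 2)

## II. Sum DoF of the MIMO BC with output feedback

For $j=1,\dots,K$, let

$$m_j=\min\{M,(K-j+1)N\},\qquad \theta_j=1-\frac N{m_j},\qquad \pi_j=\theta_1\cdots\theta_j,$$

with $\pi_0=1$. For $J=1,\dots,K$, let

$$T_J=1-\sum_{j=1}^{J-1}\frac{\pi_j}{j(j+1)},\qquad \Phi_J=\sum_{j=1}^{J-1}\frac{\pi_j}{j},\qquad (F_J,D_J)=\Big(\frac{N\Phi_J}{T_J},\frac N{T_J}\Big). \tag{3}$$

Then $(F_1,D_1)=(0,N)$, and both coordinates increase strictly with $J$.

We begin with the inner bound, which is proved in Section IV.

**Proposition 1.** *For every $J$, the sum DoF $D_J$ are achievable with fixed-length feedback of total rate at most $F_J\log P$.*

The outer bound is proved in Section VI. It also allows common messages: for each nonempty set $S$ of users there may be an independent message $W_S$, of rate $R_S$, wanted by all users in $S$.

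**Lemma 1.** *Fix $\mu\in[0,1]$, with $\mu=0$ and $\mu B=0$ if $B=\infty$. Define $c_K=1$ and*

$$c_j=\min\Big\{1,\ 1-\theta_j+\theta_j\Big(\mu+\frac j{j+1}c_{j+1}\Big)\Big\},\qquad j<K. \tag{4}$$

*For $P\ge4$, all achievable rates satisfy*

$$\sum_S c_{|S|}R_S\le N\log P+\mu B+C\log\log P,$$

*where $C$ depends only on $K,M,N$.*

The two bounds meet at every feedback rate, which gives the main result.

**Theorem 1.** *The function $d_\Sigma(F)$ is the piecewise linear curve through $(F_1,D_1),\dots,(F_K,D_K)$, and it equals $D_K$ for $F\ge F_K$. Equivalently,*

$$d_\Sigma(F)=\min\Big\{D_K,\ \min_{2\le J\le K}\frac{JN+F}{JT_J+\Phi_J}\Big\}.$$

*Proof.* Proposition 1 and time sharing achieve the curve. For the converse, unrolling (4) gives

$$c_1=\min_J\Big[\sum_{j<J}\frac{\pi_{j-1}}j(1-\theta_j+\mu\theta_j)+\frac{\pi_{J-1}}J\Big]=\min_J\,(T_J+\mu\Phi_J).$$

Passing from $J$ to $J+1$ changes $T_J+\mu\Phi_J$ by $\frac{\pi_J}J\big(\mu-\frac1{J+1}\big)$. For $\mu=1/J$ the minimum is therefore attained at both $J-1$ and $J$. The bound $c_1d_\Sigma\le N+\mu F$ of Lemma 1 is then the line through these two corner points. For $\mu=0$ the minimum is attained at $K$, which gives $d_\Sigma\le D_K$. ∎

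**Example 1.** For single-antenna users:

| $(M,K)$ | $d_\Sigma(F)$ |
|---|---|
| $(2,2)$ | $\min\{1+F/2,\ 4/3\}$ |
| $(2,3)$ | $\min\{1+F/2,\ (12+4F)/11,\ 24/17\}$ |
| $(3,3)$ | $\min\{1+F/2,\ (9+3F)/8,\ 18/11\}$ |

The first two pieces for $(2,3)$ coincide with those of the delayed-CSIT inner bound in [12], when $F$ is read as the average number of users reporting per slot.

### 1) More users than antennas

**Corollary 1.1 (Unlimited feedback).** *For $N=1$ and $M<K$,*

$$d_\Sigma(\infty)=\frac{M}{\sum_{j=1}^{K-M}\frac1j\left(1-\frac1M\right)^{j-1}+\left(1-\frac1M\right)^{K-M}\sum_{j=K-M+1}^K\frac1j}.$$

This follows by substitution in (3), and it is the value achieved in [2, Theorem 4].

**Corollary 1.2 (Many users).** *For every $K$,*

$$d_\Sigma(\infty)<\frac{M-N}{\ln(M/N)},$$

*and the right side is the limit as $K\to\infty$.*

*Proof.* Let $\theta=1-N/M$. We have $\pi_j\le\theta^j$, with equality once $K$ is large. Hence $T_K$ exceeds, and converges to,

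$$1-\sum_{j\ge1}\frac{\theta^j}{j(j+1)}=\frac{1-\theta}\theta\ln\frac1{1-\theta}.\qquad∎$$

For $N=1$ the limit is $(M-1)/\ln M$, while the outer bound of [2] tends to $M$.

### 2) Output feedback vs. delayed CSIT

**Corollary 1.3 (Outputs vs. channel states).** *Let $M=2$ and $N=1$. With output feedback the sum DoF are below $1/\ln2\approx1.443$ for every $K$. They are thus strictly smaller than the $3/2$ that delayed CSIT achieves with three users* [2, Theorem 5].

**Remark 1.** With delayed CSIT, the transmitter can compute what an antenna would have received from any input, for instance from one summand of a superposition. With output feedback it learns the response to the transmitted vector only. The channel in all other directions stays unknown, so it cannot align inputs that a user has failed to resolve. Lemma 3 below makes this precise.

### 3) The price of a degree of freedom

**Corollary 1.4 (Feedback needed).**

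1. *We have $d_\Sigma(F)\le N+F/2$, with equality for $F\le F_2$.*
2. *For $M\ge KN$, the maximum sum DoF are $D_K=KN/\sum_{j\le K}\frac1j$, and the least $F$ that attains them is $KN-D_K$.*
3. *For any integer $J\ge1$ and any $K,M$, a sum DoF of $JN$ requires $F\ge JN\sum_{j<J}\frac1j$. This point is approached as $K,M\to\infty$.*

*Proof.* Part 1 is the first segment of the curve. Part 2 follows from $\pi_j=(K-j)/K$. For part 3, $d_\Sigma$ cannot decrease when users or transmit antennas are added, and every $\pi_j$ tends to $1$ as $K,M\to\infty$. ∎

### 4) Common messages

**Corollary 1.5 (Messages of every order).** *Let $d^{(j)}$ be the total DoF of the messages wanted by exactly $j$ users. With unlimited feedback, a nonnegative tuple $(d^{(1)},\dots,d^{(K)})$ is achievable if and only if $\sum_jc_jd^{(j)}\le N$, where $c_j$ is given by (4) with $\mu=0$.*

The converse is Lemma 1, and achievability is shown in Section IV-C. The recursion of [2, Theorem 4] is thus optimal under output feedback for messages of every order.

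## III. Output feedback with intermittent current CSIT

Suppose now that, in a prescribed fraction $\bar\alpha<1$ of the slots, the transmitter knows all current channel matrices, at no charge to $F$. In the notation of [1], the current quality exponents equal $1$ in these slots and $0$ in the others.

**Theorem 2.** *For $M\ge KN$, the optimal sum DoF are*

$$\bar\alpha KN+(1-\bar\alpha)\,d_\Sigma\Big(\frac F{1-\bar\alpha}\Big).$$

*They do not increase if the matrices of these slots are known in advance.*

Achievability follows by zero forcing in the slots with CSIT and applying Theorem 1 in the others. The converse is in Section VIII.

**Example 2.** For $K=M=2$ and $N=1$, the theorem gives $\min\{1+\bar\alpha+F/2,\ (4+2\bar\alpha)/3\}$. With $F=2(\bar\beta-\bar\alpha)$, this is the sum DoF of the symmetric inner bound in [1], where $\bar\beta$ is the average quality of delayed CSIT.

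## IV. Encoding-decoding scheme

The scheme consists of the first $J$ phases of [2], driven by quantized outputs. An *order-$j$ symbol* is one that a given set of $j$ users must recover. Let $\Lambda=\log P$ and $Q=P/\Lambda^{2J}$.

### A. Encoding

A frame carries equally many data symbols for each user. This number does not depend on $P$, and is chosen so that all counts below are integers. The data symbols are the order-1 symbols. They are independent and uniform on the points of $\Lambda(\mathbb Z+i\mathbb Z)$ with both coordinates in $[-\sqrt Q,\sqrt Q]$, so each carries $(1-o(1))\log P$ bits.

*Phase $j<J$.* Each slot serves one set $S$ of $j$ users and sends $m_j$ of its order-$j$ symbols, one per antenna. Of the $(K-j)N$ antennas outside $S$, a prescribed $m_j-N$ report their outputs. The choice rotates, so that all outside antennas report equally often. A reported output is rounded to a Gaussian integer, and its coordinates are clipped to $[-\sqrt Q\Lambda^j,\sqrt Q\Lambda^j]$.

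For each set $S'$ of $j+1$ users, the transmitter groups the reports into tuples $(o_l)_{l\in S'}$, where $o_l$ was reported by user $l$ in a slot serving $S'\setminus\{l\}$. It fixes $l_0\in S'$ and takes the $j$ differences $o_l-o_{l_0}$, $l\ne l_0$, as order-$(j+1)$ symbols for $S'$.

*Phase $J$.* The order-$J$ symbols are sent $N$ at a time, without feedback.

Order-$j$ symbols have amplitude $O(\sqrt Q\Lambda^{j-1})$. For large $P$, therefore, the power constraint holds, each report takes at most $\log P$ bits, and the probability of any clipping tends to zero.

### B. Decoding

Say that a user knows a symbol *up to noise* if its estimation error is bounded in probability as $P\to\infty$. Each user learns its order-$J$ symbols up to noise by inverting $N\times N$ Gaussian matrices.

Suppose user $k$ knows its order-$(j+1)$ symbols up to noise. It knows its own entry of each tuple with $k\in S'$, so the differences give it the other entries. For every phase-$j$ slot serving a set that contains $k$, it now has $m_j-N$ reported outputs and $N$ of its own. The corresponding $m_j\times m_j$ Gaussian matrix is almost surely invertible, and its law does not depend on $P$. The user thus learns its order-$j$ symbols up to noise.

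Going backward, each user learns its data symbols up to noise. Their spacing $\Lambda$ grows, so the frame error probability tends to zero. By Fano's inequality, an outer code across frames delivers $(1-o(1))\log P$ bits per data symbol.

### C. Calculating the achieved DoF

Let $w_j$ be the number of order-$j$ symbols per data symbol. Phase $j<J$ uses $w_j/m_j$ slots and $\theta_jw_j$ reports, and it creates $w_{j+1}=\frac j{j+1}\theta_jw_j$ symbols. Hence $w_j=\pi_{j-1}/j$. Per data symbol, the numbers of slots and of reports are

$$\sum_{j<J}\frac{w_j}{m_j}+\frac{w_J}N=\frac{T_J}N,\qquad \sum_{j<J}\theta_jw_j=\Phi_J .$$

This proves Proposition 1.

If the data are order-$j$ messages, start at phase $j$ and take $J=K$. The same count gives $c_j/N$ slots per symbol, with $\mu=0$ in (4). Time sharing then completes the proof of Corollary 1.5.

### D. Example

Let $(M,K,N)=(2,3,1)$ and $J=3$, with 24 data symbols. The three phases use 12, 3 and 2 slots, and the first two use 12 and 3 reports. This gives $(F_3,D_3)=(15/17,24/17)$.

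## V. Conclusions

The work characterized the sum DoF of the fast-fading MIMO BC with output feedback, for any number of users and antennas and any feedback rate. The order-by-order structure of the Maddah-Ali–Tse scheme turns out to be optimal throughout.

The converse uses two features of the model: the fading is independent over time, and the feedback is computed from outputs alone. Corollary 1.3 shows that the second is necessary for Theorem 1, and the present results do not settle the delayed-CSIT problem for $M<K$. We have also not determined the full asymmetric DoF region, or the tradeoff for current CSIT exponents strictly between $0$ and $1$.

## VI. Appendix: Proof of the outer bound lemma

Fix a code of length $n$ and error probability $P_e$. We write $a\lesssim b$ if

$$a\le b+Cn\Big(\log\log P+P_e\sum_SR_S\Big)$$

for a constant $C$ that depends only on $K,M,N$. Since $P_e\to0$, it suffices to show that $n\sum_Sc_{|S|}R_S\lesssim nN\log P+\mu nB$.

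We use a standard bound for an integer-valued variable $A$, obtained by describing its bit length first:

$$H(A)\le \mathbb E\log(1+|A|)+\log\big(1+\mathbb E\log(1+|A|)\big)+O(1). \tag{5}$$

### A. What each user resolves

Let $\Theta=(W,y)$, and note that $x$ is a function of $\Theta$. For each $k$, draw a copy $\Theta^{(k)}$ from the conditional law of $\Theta$ given $(y_k,G)$, conditionally independently of $\Theta$. Then $(\Theta^{(k)},G)$ has the same law as $(\Theta,G)$, and $y^{(k)}_k=y_k$. Let $x^{(k)}$ and $z^{(k)}$ be the inputs and noises of the copy. Define

$$\sigma_t^2=1+\|x_t\|^2,\qquad s_t=\lfloor\log\sigma_t\rfloor,\qquad \ell_{k,t}=\min\Big\{s_t,\ \big\lceil\log\max\{1,\|x_t-x_t^{(k)}\|\}\big\rceil\Big\}.$$

Informally, user $k$ resolves $x_t$ down to the scale $2^{\ell_{k,t}}$. By Jensen's inequality,

$$2\sum_t\mathbb E s_t\le n\log(1+P). \tag{6}$$

The digit in position $i$ of a real number $r$ is $\lfloor r/2^i\rfloor\bmod2$. Below, $r$ ranges over the real and imaginary parts of the entries of $x_t$ and of all $y_{l,t}$, and $r^{(k)}$ is its counterpart in the $k$th copy. The *pattern* $\Pi$ consists of:

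1. all $s_t$ and $\ell_{k,t}$;
2. the overflows $\lfloor r/2^{s_t}\rfloor$;
3. the carries $\lfloor r/2^{\ell_{k,t}}\rfloor-\lfloor r^{(k)}/2^{\ell_{k,t}}\rfloor$, for all $(k,t)$ with $\ell_{k,t}<s_t$;
4. a flag for the event that $W_S^{(k)}\ne W_S$ for some $S$ and $k\in S$, and the value of $W$ on that event.

Item 1 has entropy $O(n\log\log P)$, by (5), (6) and concavity. The overflows have bounded mean magnitude, since $\sigma_t<2^{s_t+1}$ and each output entry has conditional variance $\sigma_t^2$. So do the carries, since $\ell_{k,t}<s_t$ implies $\|x_t-x_t^{(k)}\|\le2^{\ell_{k,t}}$, and hence

$$\|y_{l,t}-y^{(k)}_{l,t}\|\le2^{\ell_{k,t}}\big(\|G_{l,t}\|_F+\|z_{l,t}\|+\|z^{(k)}_{l,t}\|\big).$$

The event in item 4 has probability at most $2KP_e$, because user $k$ makes the same decision on $\Theta$ and on $\Theta^{(k)}$. Therefore

$$H(\Pi)\lesssim0. \tag{7}$$

### B. Cells, blocks and audiences

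A *cell* is a pair $(t,i)$ with $\min_k\ell_{k,t}\le i<s_t$. Its *insiders* are the users in $S(t,i)=\{k:\ell_{k,t}\le i\}$, and its *order* is $|S(t,i)|$. We define three kinds of *blocks*, each with an *audience*.

- The *input block* of a cell consists of the $2M$ digits of $x_t$ in position $i$. Its audience is $S(t,i)$.
- The *output block of user $l$* in a cell consists of the $2N$ digits of $y_{l,t}$ in position $i$. Its audience is $S(t,i)\cup\{l\}$.
- Each message $W_S$ is a block with audience $S$.

Let $Y_l$ be the output blocks of user $l$, let $Y_{-l}$ be those of the other users, and let $Y$ be all of them. Let $\Gamma$ consist of $\Pi$ and the residues of all real output coordinates modulo $2^{\min_k\ell_{k,t}}$. Then $(Y_l,\Gamma)$ determines $y_l$.

The pattern fixes which blocks exist and what their audiences are. All arguments about collections of blocks are carried out for each value of $\Gamma$ and then averaged. For a collection $\mathcal B$, let $|\mathcal B|$ be its expected number of *output* digits, and set

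$$\rho(\mathcal B)=H(\mathcal B\mid\Gamma)-|\mathcal B|.$$

Let $\tau_a$ be $2N$ times the expected number of cells of order $a$. Define $\tau_a^k$ in the same way for the cells that have $k$ as an insider, and put $\tau^k_{\le b}=\sum_{a\le b}\tau^k_a$. Then

$$\sum_k\tau_a^k=a\tau_a,\qquad \sum_a\tau_a\le nN\log(1+P). \tag{8}$$

We will use the following collections.

- $\mathcal C_b$ contains the blocks whose audience has at least $b$ members.
- $\mathcal A^k$ contains the blocks whose audience includes $k$, and $\mathcal C_b^k=\mathcal C_b\cap\mathcal A^k$. Thus $\mathcal C^k_1=\mathcal A^k$.
- $\mathcal D_b^k$ contains all blocks of the cells that have order greater than $b$ and have $k$ as an insider.
- $\mathcal D^k$ is $\mathcal D^k_0$ together with the messages wanted by user $k$.

### C. Two properties of output feedback

The next two lemmas are proved in Section VII. The first says that, when $G$ is not given, the output digits are nearly uniform and independent of the messages.

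**Lemma 2.** *$H(Y\mid W,\Gamma)\gtrsim|Y|$ and $I(W;\Gamma)\lesssim0$.*

Each digit carries at most one bit, so the first bound passes to subcollections. That is, $H(Y'\mid W,Y\setminus Y',\Gamma)\gtrsim|Y'|$ for every $Y'\subseteq Y$. Applying the chain rule to the messages and output blocks in $\mathcal C_b$ gives

$$\rho(\mathcal C_b)\gtrsim n\sum_{|S|\ge b}R_S. \tag{9}$$

The second lemma says that a user gains information from $G$ only through the cells of which it is an insider.

**Lemma 3.** *For every $k$ and $0\le b\le K$,*

$$H(\mathcal D^k\mid\mathcal D^k_b,y_k,\Pi)\lesssim K\tau^k_{\le b}.$$

Suppose that $\mathcal D_b^k\subseteq\mathcal B\subseteq\mathcal A^k$, and that $\mathcal B\setminus\mathcal D^k_b$ contains only messages and output blocks of user $k$. Then

$$\rho(\mathcal A^k)-\rho(\mathcal B)\lesssim\tau^k_{\le b}. \tag{10}$$

To see this, let $\omega$ be the expected number of user $k$'s output digits that are missing from $\mathcal B$. Revealing them costs at most $\omega$ bits and determines $y_k$. The rest of $\mathcal A^k$ lies in $\mathcal D^k$, so Lemma 3 gives $H(\mathcal A^k\mid\mathcal B,\Gamma)\lesssim\omega+K\tau^k_{\le b}$. Subtracting $|\mathcal A^k|-|\mathcal B|=\omega+(K-1)\tau^k_{\le b}$ gives (10).

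### D. The feedback and antenna constraints

List the output blocks of each user $l$ by decreasing order of their cells. For such a block $e$, define

$$f(e)=2N-H(e\mid W,x,Y_{-l},\text{earlier blocks of }Y_l,\Gamma)\in[0,2N].$$

The input $x$ is a function of $(W,V_l,Y_{-l},\Gamma)$. Thus, when $B<\infty$, Lemma 2 gives

$$\sum_{e\in Y_l}f(e)=|Y_l|-H(Y_l\mid W,x,Y_{-l},\Gamma)\le|Y_l|-H(Y_l\mid W,Y_{-l},\Gamma)+H(V_l)\lesssim H(V_l).$$

Let $f_b$ be the expected sum of $f(e)$ over the output blocks of *non-insiders* in cells of order $b$. Then $f_b\le(K-b)\tau_b$, and by (2)

$$\sum_bf_b\lesssim nB. \tag{11}$$

Put $q_b=m_b/N-1=\min\{M/N-1,\,K-b\}$ and $\phi_b=\min\{f_b,\,q_b\tau_b\}$. We claim that, for $1\le b\le K$,

$$\sum_k\big[\rho(\mathcal A^k)-\rho(\mathcal C^k_{b+1})\big]\lesssim\sum_{a\le b}a\tau_a+b\phi_b. \tag{12}$$

Since $f_b\le(K-b)\tau_b$, it suffices to prove (12) with $\phi_b$ replaced by $f_b$, and with $\phi_b$ replaced by $(M/N-1)\tau_b$.

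*Feedback constraint.* Let $\mathcal E$ be the output blocks of non-insiders in the order-$b$ cells that have $k$ as an insider. The collection $\mathcal B=\mathcal C^k_{b+1}\setminus\mathcal E$ satisfies the hypothesis of (10).

A block $e\in\mathcal E$ belongs to some user $l\ne k$. All of that user's blocks in $\mathcal B$ come from cells of order greater than $b$, so they precede $e$ in its list. Everything else in $\mathcal B$ is determined by $(W,x,Y_{-l},\Gamma)$. The chain rule, taken in the listed order for each user, gives

$$\rho(\mathcal B)-\rho(\mathcal C^k_{b+1})=|\mathcal E|-H(\mathcal E\mid\mathcal B,\Gamma)\le\sum_{e\in\mathcal E}f(e).$$

Add (10) and sum over $k$. Each block counted in $f_b$ occurs for exactly $b$ values of $k$, so (8) gives (12) with $f_b$.

*Antenna constraint.* The collection $\mathcal B'=\mathcal C^k_{b+1}\cup\mathcal D^k_{b-1}$ satisfies the hypothesis of (10) with $b-1$ in place of $b$. It arises from $\mathcal C^k_{b+1}$ by adding output digits, which cannot increase $\rho$, and an expected number $(M/N)\tau_b^k$ of input digits. Hence

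$$\rho(\mathcal A^k)-\rho(\mathcal C^k_{b+1})\lesssim\tau^k_{\le b-1}+\frac MN\tau^k_b .$$

Summing over $k$ gives (12) with $(M/N-1)\tau_b$. This proves the claim.

### E. Combining the users

Shearer's inequality [19] states that if each of finitely many discrete random variables lies in exactly $b$ of some subcollections, then the entropies of these subcollections sum to at least $b$ times the joint entropy. Each block of $\mathcal C_b\setminus\mathcal C_{b+1}$ lies in exactly $b$ of the collections $\mathcal A^k$. Conditioning on all of $\mathcal C_{b+1}$ can only reduce entropy, so

$$\sum_k\big[\rho(\mathcal C^k_b)-\rho(\mathcal C^k_{b+1})\big]\ge b\big[\rho(\mathcal C_b)-\rho(\mathcal C_{b+1})\big]. \tag{13}$$

Set $v_b=c_b/b$, with $v_{K+1}=0$ and $c_0=0$. We need two monotonicity properties.

First, $v_b$ is nonincreasing, because both entries of the minimum in (4) are at least $\frac j{j+1}c_{j+1}$. Second, $c_b$ is nondecreasing. Indeed, $c_{K-1}\le c_K$, and

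$$1-c_j=\theta_j\max\Big\{0,\ 1-\mu-\frac j{j+1}c_{j+1}\Big\}.$$

Since $\theta_j\ge\theta_{j+1}$, the inequality $c_{j+1}\le c_{j+2}$ implies $c_j\le c_{j+1}$.

Now multiply (13) by $v_b$, sum over $b$, and sum by parts on both sides. With (9) and (12), this gives

$$\begin{aligned}
n\sum_Sc_{|S|}R_S&\lesssim\sum_b(c_b-c_{b-1})\,\rho(\mathcal C_b)\\
&\le\sum_b(v_b-v_{b+1})\sum_k\big[\rho(\mathcal A^k)-\rho(\mathcal C^k_{b+1})\big]\\
&\lesssim\sum_b\big[c_b\tau_b+b(v_b-v_{b+1})\phi_b\big].
\end{aligned} \tag{14}$$

Each summand in the last line is at most $\tau_b+\mu\phi_b$. For $b=K$ this holds because $c_K=1$ and $\phi_K=0$. For $b<K$, both sides are affine in $\phi_b\in[0,q_b\tau_b]$, so we check the endpoints. At $\phi_b=0$ we need $c_b\le1$. At $\phi_b=q_b\tau_b$ we need

$$(1+q_b)c_b\le1+q_b\Big(\mu+\frac b{b+1}c_{b+1}\Big).$$

Both follow from (4), since $\theta_b=q_b/(1+q_b)$.

Finally, (8) and (11) bound $\sum_b(\tau_b+\mu\phi_b)$ by $nN\log P+\mu nB$, up to the allowed error. This proves Lemma 1. ∎

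## VII. Appendix: Further details on the outer bound

### A. Proof of Lemma 2

For each real output coordinate $r$ of slot $t$, take the fractional part of $r/2^{s_t}$. Let $u$ be the vector of all these fractional parts.

Given $W$ and the earlier outputs, $s_t$ is fixed, and the numbers $r/2^{s_t}$ of slot $t$ are independent Gaussians of variance at least $1/2$. Their densities are unimodal and bounded by $1$, so their fractional parts have densities bounded by $2$. The chain rule gives $h(u\mid W)\ge-2KNn$. By (7), $h(u\mid W,\Pi)\gtrsim0$.

Given $\Pi$, the vector $u$ splits into its leading digits $Y$ and a remainder $u'$. The remainder consists of the residues in $\Gamma$, rescaled to $[0,1)$. Therefore

$$h(u\mid W,\Pi)=\big[H(Y\mid W,\Gamma)-|Y|\big]+h(u'\mid W,\Pi).$$

Both terms on the right are nonpositive, so each is $\gtrsim0$. The first term gives the first claim. For the second claim,

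$$I(W;\Gamma)\le H(\Pi)+h(u'\mid\Pi)-h(u'\mid W,\Pi)\lesssim0.\qquad∎$$

### B. Information about the channel

**Lemma 4.** *Let $g_1,\dots,g_p$ be independent $\mathcal{CN}(0,I_M)$ vectors. Let the matrices $A_i$ and vectors $a_i$ be functions of a random variable $\Xi$, and suppose that $\mathbb E\|A_ig_i-a_i\|^2\le\kappa$ for all $i$. Then*

$$I(g_1,\dots,g_p;\Xi)\ge\sum_i\mathbb E\log\det(I+A_iA_i^{\mathsf H})-pM\log(1+\kappa/M).$$

*Proof.* Drop the index $i$, and put $L=(I+A^{\mathsf H}A)^{1/2}$. The matrix $O=\begin{bmatrix}I\\A\end{bmatrix}L^{-1}$ has orthonormal columns, and

$$Lg-O^{\mathsf H}\begin{bmatrix}0\\a\end{bmatrix}=O^{\mathsf H}\begin{bmatrix}g\\Ag-a\end{bmatrix}.$$

This vector has second moment at most $M+\kappa$. The Gaussian bound on differential entropy gives

$$h(g\mid\Xi)\le h(g)+M\log(1+\kappa/M)-\mathbb E\log|\det L|^2.$$

Sum over $i$, using $|\det L|^2=\det(I+AA^{\mathsf H})$. ∎

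### C. Proof of Lemma 3

Fix $k$. Write $\Theta',x',y',z'$ for the $k$th copy, and put $\ell_t=\ell_{k,t}$. We first estimate three amounts of information about $G$, and then combine them.

*Step 1: one transcript.* Given $W$ and the earlier outputs, the outputs of slot $t$ are $\mathcal{CN}(0,\sigma_t^2I)$. If $G$ is given as well, their covariance is $I$. Hence

$$I(G;\Theta')=I(G;\Theta)=KN\sum_t\mathbb E\log\sigma_t^2\lesssim2KN\sum_t\mathbb Es_t. \tag{15}$$

*Step 2: two transcripts.* We show that

$$I(G;\Theta,\Theta')\gtrsim2KN\sum_t\mathbb E(s_t+\ell_t). \tag{16}$$

Let $\delta=x_t'-x_t$, and let $\nu$ be a unit vector along $x_t$, fixed arbitrarily if $x_t=0$. Write $\delta=\gamma\nu+\delta_\perp$ with $\delta_\perp\perp\nu$.

Consider any row $g^{\mathsf T}$ of any $G_{l,t}$, with scalar outputs $y,y'$ and noises $z,z'$. Let $A$ have rows $x_t^{\mathsf T}$ and $\delta^{\mathsf T}$, and let $a=(y,\,y'-y)^{\mathsf T}$. Then $Ag-a=-(z,\,z'-z)^{\mathsf T}$ has bounded second moment, and

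$$\det(I+AA^{\mathsf H})=1+\|x_t\|^2+\|\delta\|^2+\|x_t\|^2\|\delta_\perp\|^2\ge\sigma_t^2\,(1+\|\delta_\perp\|^2).$$

It remains to compare $\delta_\perp$ with $\delta$. For this, take $g^{\mathsf T}$ to be the first row of $G_{k,t}$. Since $y_k'=y_k$, we have $g^{\mathsf T}\delta=z-z'$. By the Cauchy–Schwarz inequality,

$$|\gamma|^2\,|g^{\mathsf T}\nu|^2\le(\|g\|^2+|z-z'|^2)(1+\|\delta_\perp\|^2),$$

and so

$$1+\|\delta\|^2\le(1+\|\delta_\perp\|^2)\,\frac{2\|g\|^2+|z-z'|^2}{|g^{\mathsf T}\nu|^2}.$$

The input $x_t$ is independent of $g$, so $g^{\mathsf T}\nu$ is $\mathcal{CN}(0,1)$. The logarithm of the last fraction therefore has bounded mean. Since $\log(1+\|\delta\|^2)\ge2\ell_t-2$, we obtain

$$\mathbb E\log\det(I+AA^{\mathsf H})\ge2\,\mathbb E(s_t+\ell_t)-O(1).$$

Lemma 4, applied to all $KNn$ rows, gives (16).

*Step 3: the resolved digits.* We show that

$$I(G;\mathcal D_b^k,\Pi)\gtrsim K\sum_{a>b}\tau_a^k. \tag{17}$$

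The set $S(t,i)$ grows with $i$. The cells of slot $t$ that contribute to $\mathcal D^k_b$ thus form an interval $\lambda_t\le i<s_t$, where $\lambda_t=s_t$ if there are none. Together with the overflows, their digits determine the vectors $\hat x_t$ and $\hat y_{l,t}$ obtained by rounding each real coordinate down to a multiple of $2^{\lambda_t}$.

For each row $g^{\mathsf T}$, with rounded output $\hat y$, take $A=2^{-\lambda_t}\hat x_t^{\mathsf T}$ and $a=2^{-\lambda_t}\hat y$. Then

$$|Ag-a|\le\sqrt{2M}\,\|g\|+\sqrt2+|z|.$$

Moreover $4^{s_t}\le\sigma_t^2\le(4M+1)(4^{\lambda_t}+\|\hat x_t\|^2)$, so $\log(1+AA^{\mathsf H})\ge2(s_t-\lambda_t)-O(1)$. Lemma 4 gives (17).

*Step 4: combining.* By items 3 and 4 of the pattern, $\mathcal D^k$ is a function of $(\Theta',\Pi)$ as well as of $(\Theta,\Pi)$. The same is then true of $\Omega=(\mathcal D^k,y_k,\Pi)$. Since $I(\Theta;\Theta'\mid y_k,G)=0$, the chain rule gives

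$$H(\mathcal D^k\mid y_k,G,\Pi)+I(\Theta;\Theta'\mid\Omega,G)=I(\Theta;\Theta'\mid y_k,G,\Pi)\le H(\Pi). \tag{18}$$

Next, using (18) in the last step,

$$\begin{aligned}
I(G;\Theta,\Theta')-I(G;\Theta)-H(\Pi)&\le I(G;\Theta'\mid\Theta,\Pi)\\
&\le I(G,\Theta;\Theta'\mid\Omega)\\
&\le I(G;\Theta'\mid\Omega)+H(\Pi).
\end{aligned}$$

We also have $I(G;\Omega)+I(G;\Theta'\mid\Omega)=I(G;\Theta',\Pi)\le I(G;\Theta')+H(\Pi)$. Combining these with (7), (15) and (16) yields

$$I(G;\Omega)\le2I(G;\Theta)-I(G;\Theta,\Theta')+3H(\Pi)\lesssim2KN\sum_t\mathbb E(s_t-\ell_t)=K\sum_a\tau^k_a .$$

Finally, by (17) and (18),

$$\begin{aligned}
H(\mathcal D^k\mid\mathcal D^k_b,y_k,\Pi)&\le I(G;\mathcal D^k\mid\mathcal D^k_b,y_k,\Pi)+H(\mathcal D^k\mid y_k,G,\Pi)\\
&\le I(G;\Omega)-I(G;\mathcal D^k_b,\Pi)+H(\Pi)\\
&\lesssim K\tau^k_{\le b}.\qquad∎
\end{aligned}$$

## VIII. Appendix: Converse for intermittent current CSIT

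Let $\mathcal P$ be the set of the $\bar\alpha n$ slots with CSIT, and give their channel matrices to all nodes in advance. Condition every information quantity on these matrices, and let $G$ denote the remaining ones.

For $t\in\mathcal P$, set $s_t=0$, so that these slots have no cells. Replace their overflows in $\Pi$ by the differences between the integer parts of $y_{l,t}$ and of $G_{l,t}x_t$. These differences have bounded mean magnitude, so (7) still holds. Three other ingredients are also unchanged.

- Lemma 2 holds, because the noise alone gives the fractional parts in $\mathcal P$ conditional densities bounded by $2$.
- Lemma 3 holds, with all sums in its proof taken over $t\notin\mathcal P$. The outputs in $\mathcal P$ contribute nothing to (15).
- Bound (11) holds, because $(W,V_l,Y_{-l},\Gamma)$ still determines $x$ slot by slot. For $t\in\mathcal P$, the pair $(x_t,\Gamma)$ determines all outputs of that slot.

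The one new cost is in the proof of (10). To recover $y_k$, we must also reveal the integer parts $\Upsilon_k$ of its entries in $\mathcal P$. This adds $H(\Upsilon_k)$ to the right side of (10). It therefore adds $v_1\sum_kH(\Upsilon_k)$ to the last line of (14), where $v_1=c_1$.

Since $\|y_{k,t}\|\le(\|G_{k,t}\|_F+\|z_{k,t}\|)\,\sigma_t$, bound (5) and Jensen's inequality give $H(\Upsilon_k)\lesssim\bar\alpha nN\log P$. Applying Jensen's inequality to the slots outside $\mathcal P$ gives $\sum_a\tau_a\lesssim(1-\bar\alpha)nN\log P$. Any achievable sum DoF $d$ thus satisfies

$$c_1\,(d-\bar\alpha KN)\le(1-\bar\alpha)N+\mu F .$$

Dividing by $1-\bar\alpha$ and choosing $\mu$ as in the proof of Theorem 1 proves Theorem 2. ∎

## References

[1] J. Chen and P. Elia, "Toward the performance vs. feedback tradeoff for the two-user MISO broadcast channel," *IEEE Trans. Inf. Theory*, 2013. arXiv:1306.1751.

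[2] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, 2012. arXiv:1010.1499.

[3] H. Maleki, S. A. Jafar and S. Shamai, "Retrospective interference alignment," arXiv:1009.3593.

[4] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, 2003.

[5] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of MIMO broadcast, interference, and cognitive radio channels with no CSIT," arXiv:0909.5424.

[6] C. S. Vaze and M. K. Varanasi, "The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT," arXiv:1101.0306.

[7] M. J. Abdoli, A. Ghasemi and A. K. Khandani, "On the degrees of freedom of three-user MIMO broadcast channel with delayed CSIT," *Proc. IEEE ISIT*, 2011.

[8] S. Yang, M. Kobayashi, D. Gesbert and X. Yi, "Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT," *IEEE Trans. Inf. Theory*, 2013. arXiv:1203.2550.

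[9] T. Gou and S. A. Jafar, "Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT," *IEEE Commun. Lett.*, 2012.

[10] P. de Kerret, D. Gesbert, J. Zhang and P. Elia, "Optimal DoF of the K-user broadcast channel with delayed and imperfect current CSIT," arXiv:1604.01653.

[11] R. Tandon, S. A. Jafar, S. Shamai and H. V. Poor, "On the synergistic benefits of alternating CSIT for the MISO broadcast channel," *IEEE Trans. Inf. Theory*, 2013.

[12] J. Chen, S. Yang and P. Elia, "On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT," arXiv:1302.0806.

[13] J. Xu, J. G. Andrews and S. A. Jafar, "Broadcast channels with delayed finite-rate feedback: Predict or observe?" arXiv:1105.3686.

[14] Y. Wu and M. Wigger, "Coding schemes with rate-limited feedback that improve over the nofeedback capacity for a large class of broadcast channels," arXiv:1401.6219.

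[15] A. El Gamal, "The feedback capacity of degraded broadcast channels," *IEEE Trans. Inf. Theory*, 1978.

[16] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[17] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.

[18] A. S. Avestimehr, S. N. Diggavi and D. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[19] F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, 1986.
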